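\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SP}{\mathcal{S}}
\newcommand{\Ca}{\mathcal{C}}

\numberwithin{equation}{section}

\begin{document}

\title[Krein strings beyond the trace class]{The inverse spectral problem for singular Krein~strings beyond the trace class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We solve the inverse problem from the spectral measure for all strictly positive Krein strings whose spectrum is discrete near the left endpoint, with no restriction on the density of these eigenvalues. After a normalization that reduces to the usual one in the trace class case, the spectral measure determines the string, and we describe all measures that occur. In particular, the norming constants are global coordinates on the set of strings with any given discrete spectrum, and every semibounded Schr\"odinger operator on the line with discrete spectrum is determined by its eigenvalues and norming constants. An elementary comparison principle takes the place of de Branges' ordering theorem.
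\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded interval $(a,b)$ together with an interior point $c$, and denote by $\M$ the class of all positive Borel measures $\omega$ on $(a,b)$ with
\begin{align}\label{eqnKK}
 \lim_{x\rightarrow a}\,(x-a)\,\omega([x,c))=0 \quad\text{and}\quad \limsup_{x\rightarrow b}\,(b-x)\,\omega([c,x))<\infty.
\end{align}
We think of $\omega$ as the mass of a string with fixed ends, governed by the equation
\begin{align}\label{eqnString}
 -u''=z\,u\,\omega.
\end{align}
By the criteria of Kac and Krein \cite{kk58}, condition \eqref{eqnKK} holds exactly when the spectrum of the string is strictly positive and its part to the left of $c$ has purely discrete spectrum. The first property merely concerns the position of the origin in the spectral plane. The second one is necessary and sufficient for the existence of a nontrivial solution $\phi(z,x)$ which is entire in $z$, square integrable near $a$ and satisfies the boundary condition there \cite{measureSL}, \cite{kst}. Such a solution gives rise to a scalar spectral measure $\rho$. In this article we solve the inverse problem from this measure for the whole class $\M$.

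The existing theory rests on the much stronger condition
\begin{align}\label{eqnTC}
 \int_a^c (x-a)\,d\omega(x)<\infty,
\end{align}
which says that the left part of the string has trace class resolvents and which allows one to single out $\phi$ by requiring $\phi(z,x)\sim x-a$ near $a$. It covers Krein's strings with a regular left endpoint \cite{kackrein} and, after a change of variables, the singular strings of Kotani \cite{ko75}, \cite{ko07}; see \cite{lawo} for related canonical systems. When the analogue of \eqref{eqnTC} also holds at $b$, Eckhardt \cite{eck} showed that strings are in one-to-one correspondence with those discrete measures on $\R^+$ whose atoms have summable reciprocals. The same summability is assumed in his coupling problem \cite{coupling}. Uniqueness in these results comes from the ordering theorem of de Branges \cite{dB}, \cite{ko76}.

Without \eqref{eqnTC}, the solution $\phi$ is only given up to a factor $\E^{g(z)}$ with $g$ entire. This happens already for the string that corresponds to the harmonic oscillator. The general uniqueness theorems available in this situation assume in advance that the solutions $\phi$ of the two operators under comparison are closely related: their quotient has to be of bounded type \cite{eckdB} or to tend to one along sufficiently many rays \cite{etdisc}. Descriptions of the spectral data are known for perturbations of particular operators, above all of the harmonic oscillator \cite{mt}, \cite{ckk}. The difficulty is not merely technical. We will see in Corollary~\ref{corFamily} that a continuum of different strings share one spectral measure as soon as solutions of genus one are admitted.

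We remove the ambiguity by a normalization which refers to one string only. Let $\psi$ be the Weyl solution at $b$ whose Wronskian with $\phi$ equals one. The continuous argument $\pi\xi$ of $\psi(z,c)/\phi(z,c)$ on the positive axis does not depend on the choice of $\phi$. We choose $\phi$ in such a way that
\begin{align}\label{eqnNormIntro}
 \frac{\psi(z,c)}{\phi(z,c)}=\frac{\psi(0,c)}{\phi(0,c)}\exp\biggl(E(z)\int_0^\infty\frac{\xi(s)}{E(s)(s-z)}\,ds\biggr),
\end{align}
where $E$ is a fixed entire function, called a gauge, which grows fast enough for the integral to converge. The strings for which it does converge form a class $\M_E$, and these classes exhaust $\M$. The gauge $E(z)=z$ gives back \eqref{eqnTC} and the classical normalization. For $E(z)=z^p$ one obtains the strings whose left part has resolvents in the $p$-th Schatten class, and \eqref{eqnNormIntro} amounts to prescribing explicitly modified asymptotics of $\phi$ near $a$ (Proposition~\ref{propAsym}).

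Our main result, Theorem~\ref{thmMain}, states that for every gauge the map $\omega\mapsto\rho$ is a bijection from $\M_E$ onto the class $\SP_E$ of measures, supported away from zero, for which
\begin{align*}
 \int_0^\infty f(\lambda)^2\,\E^{-\varepsilon E(\lambda)}\,d\rho(\lambda)<\infty,\quad \varepsilon>0,
\end{align*}
holds with some canonical product $f$ associated with $E$. Every Borel measure supported away from zero belongs to one of these classes. For purely discrete spectra, the gauge can be chosen from the spectrum alone. It follows that for an arbitrary discrete set, the norming constants parametrize all strings with this spectrum and are subject to no condition other than positivity (Theorem~\ref{thmIso}). We also obtain the solution of the three-spectra problem of \cite{eck} without summability assumptions, and a uniqueness theorem for Schr\"odinger operators on the line in which nothing is assumed about the relative behavior of the two potentials at infinity (Corollary~\ref{corSchr}).

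Both uniqueness and existence are derived from a comparison principle for the function $\xi$ in Section~\ref{secComp}. It makes no use of Hilbert spaces of entire functions and thus yields an elementary proof of uniqueness in the classical case too. Several ingredients are borrowed. Exponential representations go back to Aronszajn and Donoghue \cite{ardo} and were applied to diagonal Green functions by Gesztesy and Simon \cite{xi}. Cauchy kernels with entire weights appear in \cite{kst}. Working at one point of the string at a time is the idea behind the coupling problem \cite{coupling}, and testing against a function with prescribed sign changes is the classical device of Chebyshev and Markov \cite{krnu}. As in \cite{eck}, we construct solutions as limits of strings with finitely many point masses.

Throughout, $\R^+=(0,\infty)$, Borel measures are finite on compact sets, and a measure on $\R^+$ is said to be supported away from zero if it vanishes on some interval $(0,\lambda_0)$. A prime denotes the left-continuous spatial derivative of a solution, and a dot denotes the derivative with respect to $z$. Real constants count as Herglotz--Nevanlinna functions.

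\section{Direct spectral theory and normalization}\label{secDirect}

We begin by recalling some standard facts, for which we refer to \cite[Sections~6--10]{measureSL} and \cite{kst}. For any positive Borel measure $\omega$ on $(a,b)$, equation \eqref{eqnString}, understood in the sense of distributions, defines a nonnegative self-adjoint operator $S$ in $L^2((a,b);\omega)$. Here one imposes a Dirichlet condition at each endpoint near which $\omega$ is finite. An additional Dirichlet condition at $c$ splits the string into two parts with operators $S_a$ and $S_b$. For $z\notin\sigma(S)$ there is a Weyl solution at either endpoint, unique up to a constant factor. If $z<0$, then it is characterized by tending to zero at this endpoint, and it may be taken positive and convex. Let $\phi$ and $\psi$ be Weyl solutions at $a$ and $b$ with $\psi\phi'-\psi'\phi=1$. For each $x\in(a,b)$, the three functions
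\begin{align}\label{eqnmG}
 m_a=-\frac{\phi'}{\phi},\qquad m_b=\frac{\psi'}{\psi},\qquad G=\phi\psi=-\frac{1}{m_a+m_b}
\end{align}
are Herglotz--Nevanlinna functions of $z$. The spectrum of $S_a$ is discrete if and only if $m_a$ is meromorphic.

Now suppose that $\omega\in\M$. Then $\phi$ can be chosen real entire in $z$, nontrivial for every $z\in\C$ and such that $\phi(0,x)=x-a$. We call such a function an {\em entire Weyl solution}. The zeros of $\phi(\,\cdot\,,c)$ are the eigenvalues of $S_a$. Integration against $\phi(\lambda,\cdot\,)$ maps $L^2((a,b);\omega)$ unitarily onto a space $L^2(\R^+;\rho)$ and turns $S$ into multiplication by $\lambda$. The spectral measure $\rho$ has support $\sigma(S)$, and its mass at an eigenvalue $\lambda$ is the reciprocal of the norming constant
\begin{align*}
 \gamma_\lambda^2=\int_a^b\phi(\lambda,x)^2\,d\omega(x).
\end{align*}
It is the only measure for which
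\begin{align}\label{eqnGrep}
 G(z,x)=G(-\infty,x)+\int_0^\infty\frac{\phi(\lambda,x)^2}{\lambda-z}\,d\rho(\lambda),\quad x\in(a,b),
\end{align}
where $G(-\infty,x)\geq0$. Moreover, for every $r>0$ the solution
\begin{align}\label{eqnTheta}
 \theta(z,x)=\psi(z,x)-\phi(z,x)\int_{(0,r)}\frac{d\rho(\lambda)}{\lambda-z}
\end{align}
and its derivative are analytic in $|z|<r$. All other entire Weyl solutions have the form $\E^{g}\phi$ with $g$ real entire and $g(0)=0$, and the corresponding spectral measure is $\E^{-2g}\rho$. Finally, one has
\begin{align}\label{eqnGdot}
 G(0,x)=G_0(x,x),\qquad \dot{G}(0,x)=\int_a^b G_0(x,y)^2\,d\omega(y),
\end{align}
where $(b-a)G_0(x,y)=(\min(x,y)-a)(b-\max(x,y))$.

A real entire function $E$ will be called a {\em gauge} if $E(0)=0$ and the function $w(s)=s/E(s)$ is positive, non-increasing and convex on $\R^+$. Examples are $z^p$ for $p\in\N$ and $z\E^z$. Gauges may grow arbitrarily fast. Indeed, let $\E^{-g_0}$ be smooth, decreasing and convex on $[0,\infty)$, so that $g_0'\geq0$ and $g_0''\leq g_0'^2$. Carleman's approximation theorem \cite{carleman} provides a real entire function $g$ with $|g''(s)-g_0''(s)|\leq\E^{-s}$ for $s\geq0$, $g'(0)=g_0'(0)+2$ and $g(0)=g_0(0)$. Then $g'\geq g_0'+1$ and $g''\leq g'^2$, so $z\E^{g(z)}$ is a gauge with $g\geq g_0$.

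For a locally bounded function $\xi$ on $\R^+$ which vanishes near zero, we set
\begin{align*}
 \|\xi\|_E=\int_0^\infty\frac{|\xi(s)|}{sE(s)}\,ds,\qquad \Ca_E\xi(z)=E(z)\int_0^\infty\frac{\xi(s)}{E(s)(s-z)}\,ds,
\end{align*}
the latter provided that $\|\xi\|_E$ is finite. We write $\Ca$ instead of $\Ca_E$ when $E(z)=z$. In the disc $|z|<r$, the function $\Ca_E\xi$ differs from $\int_0^r\xi(s)(s-z)^{-1}ds$ by an analytic function. Hence, if $n$ is the counting function of a sequence in $\R^+$ (possibly finite or empty, and with repetitions allowed) and $\|n\|_E<\infty$, then
\begin{align*}
 f_n(z)=\exp(-\Ca_E n(z))
\end{align*}
is a real entire function whose zeros are this sequence. We call $f_n$ a {\em canonical product} for $E$. For $E(z)=z^p$, it is the usual product of Weierstrass factors of genus $p-1$.

\begin{lemma}\label{lemGauge}
 Let $E$ be a gauge and $\lambda_0>0$. There is a non-increasing function $\varepsilon_0$ on $\R^+$, tending to zero at infinity, with the following property. If $0\leq\vartheta\leq1$ and $\vartheta$ vanishes on $(0,\lambda_0)$, then $g_\vartheta=\Ca\vartheta-\Ca_E\vartheta$ is real entire and $0\leq g_\vartheta\leq\varepsilon_0E$ on $\R^+$.
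\end{lemma}

\begin{proof}
 The function $g_\vartheta$ is entire by the preceding remark, and for $t>0$ one has
 \begin{align*}
  \frac{g_\vartheta(t)}{E(t)}=\int_{\lambda_0}^\infty\frac{w(t)-w(s)}{s-t}\,\frac{\vartheta(s)}{s}\,ds.
 \end{align*}
 The difference quotient is nonnegative, and for fixed $t$ it is bounded and $O(1/s)$. By convexity it decreases to zero as $t\rightarrow\infty$. So we may take for $\varepsilon_0$ the same integral with $\vartheta$ replaced by one.
\end{proof}

It will be useful to isolate the properties of $\phi$ and $G$ at a single point. Let $\rho$ be a Borel measure on $\R^+$ supported away from zero. A {\em pair} for $\rho$ consists of a real entire function $h$ with all zeros in $\R^+$ and a function $G\not\equiv0$ of the form
\begin{align*}
 G(z)=G(-\infty)+\int_0^\infty\frac{h(\lambda)^2}{\lambda-z}\,d\rho(\lambda),\qquad G(-\infty)\geq0.
\end{align*}
The pair is {\em exact} if all zeros of $h$ are simple and the Herglotz--Nevanlinna function $-1/G$ has a point mass at each of them. Since $G$ is positive to the left of $\supp(\rho)$, it has an exponential representation \cite{ardo}
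\begin{align}\label{eqnExp}
 G(z)=G(0)\exp(\Ca\vartheta(z)),\qquad 0\leq\vartheta\leq1,
\end{align}
where $\vartheta$ vanishes to the left of $\supp(\rho)$. With $n$ the counting function of the zeros of $h$, we put
\begin{align*}
 \Lambda=\frac{G}{h^2},\qquad \xi=2n+\vartheta.
\end{align*}
The branch of $\log\Lambda$ which is real on the negative axis has an imaginary part that is bounded on bounded subsets of the upper half-plane, with boundary values $\pi\xi$ on $\R^+$.

For $\omega\in\M$ and $x\in(a,b)$, the functions $\phi(\,\cdot\,,x)$ and $G(\,\cdot\,,x)$ form an exact pair for the spectral measure. This follows from \eqref{eqnmG} and \eqref{eqnGrep}, because every zero of $\phi(\,\cdot\,,x)$ is a pole of $m_a(\,\cdot\,,x)$. In this case
\begin{align*}
 \Lambda(z,x)=\frac{\psi(z,x)}{\phi(z,x)},\qquad \Lambda(0,x)=\frac{b-x}{(b-a)(x-a)}.
\end{align*}
The functions $n(\,\cdot\,,x)$, $\vartheta(\,\cdot\,,x)$ and $\xi(\,\cdot\,,x)$ do not depend on the choice of $\phi$. Whenever the spatial variable is omitted from them, it is equal to $c$. We define $\M_E$ as the set of all $\omega\in\M$ with $\|\xi\|_E<\infty$, or equivalently with $\|n\|_E<\infty$. Each $\omega\in\M$ belongs to $\M_E$ for some gauge $E$.

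\begin{proposition}\label{propNorm}
 For each $\omega\in\M_E$ there is exactly one entire Weyl solution with
 \begin{align}\label{eqnNorm}
  \Lambda(z,c)=\Lambda(0,c)\exp(\Ca_E\xi(z)).
 \end{align}
\end{proposition}

\begin{proof}
 In view of \eqref{eqnExp}, the requirement is equivalent to
 \begin{align}\label{eqnNormPhi}
  \phi(z,c)=(c-a)\,\E^{g_\vartheta(z)/2}f_n(z).
 \end{align}
 The right-hand side is a real entire function with the correct zeros and the correct value at the origin.
\end{proof}

This solution, its spectral measure and its norming constants will be called {\em normalized}. The next lemma describes how $\Lambda$ changes along the string.

\begin{lemma}\label{lemMove}
 If $\omega\in\M$ and $x<y$, then $\xi(\,\cdot\,,x)\leq\xi(\,\cdot\,,y)$ almost everywhere and
 \begin{align*}
  \log\frac{\Lambda(z,y)}{\Lambda(0,y)}-\log\frac{\Lambda(z,x)}{\Lambda(0,x)}=\Ca\bigl(\xi(\,\cdot\,,y)-\xi(\,\cdot\,,x)\bigr)(z),
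 \end{align*}
 where the integral converges absolutely.
\end{lemma}

\begin{proof}
 By \eqref{eqnmG}, the spatial derivative of $\log\Lambda$ is $-1/G$. Thus
 \begin{align*}
  H(z)=\log\frac{\Lambda(z,y)}{\Lambda(z,x)}=-\int_x^y\frac{dt}{G(z,t)}
 \end{align*}
 is a Herglotz--Nevanlinna function, and its measure has the density $\xi(\,\cdot\,,y)-\xi(\,\cdot\,,x)$. It remains to exclude a linear term. For $z<0$, testing the equation for the Green function with a compactly supported Lipschitz function $u$ and applying the Cauchy--Schwarz inequality gives
 \begin{align*}
  u(t)^2\leq G(z,t)\biggl(\int_a^b u'(s)^2\,ds+|z|\int_a^b u(s)^2\,d\omega(s)\biggr).
 \end{align*}
 Hence $1/|zG(z,t)|$, which decreases as $z\rightarrow-\infty$ by \eqref{eqnGrep}, has a limit not exceeding $\omega(\{t\})$. This is zero for almost all $t$, and so $H(z)/z\rightarrow0$.
\end{proof}

For the Schatten classes, the normalization can be expressed through the behavior near $a$. In particular, for $p=1$ it is the one used in \cite{eck}.

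\begin{proposition}\label{propAsym}
 Let $E(z)=z^p$ and $\omega\in\M_E$, and write $1/G(z,x)=\sum_{j\geq0}d_j(x)z^j$ for small $z$. For every $z\in\C$, the normalized solution satisfies
 \begin{align}\label{eqnAsym}
  \phi(z,x)\sim(x-a)\exp\biggl(\frac12\sum_{j=1}^{p-1}z^j\int_c^x d_j(t)\,dt\biggr),\quad x\rightarrow a.
 \end{align}
\end{proposition}

\begin{proof}
 The kernel of $\Ca-\Ca_E$ is $\sum_{j=1}^{p-1}z^js^{-j-1}$. So Lemma~\ref{lemMove} and \eqref{eqnNorm} show that
 \begin{align*}
  \log\frac{\Lambda(z,x)}{\Lambda(0,x)}-\Ca_E\xi(\,\cdot\,,x)(z)
 \end{align*}
 is a polynomial of degree less than $p$. Expanding at the origin identifies it as $-\sum_{j=1}^{p-1}z^j\int_c^xd_j(t)\,dt$. Therefore the quotient of the two sides of \eqref{eqnAsym} equals $\E^{g_\vartheta(z)/2}f_n(z)$, with $\vartheta$ and $n$ taken at $x$.

 The reciprocal of the lowest Dirichlet eigenvalue on $(a,x)$ is at most four times $\sup_{t<x}(t-a)\omega([t,x))$ by \cite{kk58}. Hence $n(\,\cdot\,,x)$ decreases to zero as $x\rightarrow a$, and $f_n(z)\rightarrow1$. Furthermore, \eqref{eqnKK} and \eqref{eqnGdot} imply that
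 \begin{align*}
  \int_0^\infty\frac{\vartheta(s,x)}{s^2}\,ds=\frac{\dot G(0,x)}{G(0,x)}\rightarrow0,
 \end{align*}
 so that $g_\vartheta(z)\rightarrow0$ as well.
\end{proof}

\section{A comparison principle}\label{secComp}

In this section we compare two pairs for the same measure. The point is that the Hilbert transform of $(\xi-\tilde\xi)/E$ is under control wherever this function changes sign from negative to positive, and that these points alone suffice for an estimate.

By a {\em positivity set} of a real function $\nu$ on $\R^+$ we mean a union $U$ of intervals $(\alpha_j,\beta_j)$ with $0<\alpha_1<\beta_1<\alpha_2<\cdots$ such that $\nu\geq0$ almost everywhere on $U$ and $\nu\leq0$ almost everywhere off $U$. If there are infinitely many intervals, then we require $\alpha_j\rightarrow\infty$. Otherwise, the last interval may be unbounded, and $U$ may also be empty.

\begin{lemma}\label{lemCross}
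 Let $(h,G)$ and $(\tilde h,\tilde G)$ be pairs for the same measure $\rho$, the first of which is exact. Suppose that $\|\xi-\tilde\xi\|_E<\infty$ and that
 \begin{align}\label{eqnQuot}
  \Lambda/\tilde\Lambda=\exp\bigl(\Ca_E(\xi-\tilde\xi)-v\bigr)
 \end{align}
 for a real entire function $v$. Let $s_0>0$ lie to the left of $\supp(\rho)$ and of all zeros of $\tilde h$. Then $\nu=(\xi-\tilde\xi)/E$ has a positivity set $U\subseteq(s_0,\infty)$ such that
 \begin{align}\label{eqnCross}
  \int_0^\infty\frac{\nu(s)}{s-\alpha_j}\,ds\leq\frac{v(\alpha_j)}{E(\alpha_j)}
 \end{align}
 for all $j$, with absolutely convergent integrals.
\end{lemma}

\begin{proof}
 Put $M_r(z)=\int_{(0,r)}(\lambda-z)^{-1}d\rho(\lambda)$. The functions $A=G-h^2M_r$ and $\tilde A=\tilde G-\tilde h^2M_r$ are analytic in $|z|<r$. As $r$ is arbitrary, the difference
 \begin{align}\label{eqnD}
  D=\Lambda-\tilde\Lambda=A/h^2-\tilde A/\tilde h^2
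 \end{align}
 is a real meromorphic function on $\C$ with poles only at zeros of $h\tilde h$. Let $V$ be the set of all $s>s_0$ with $h(s)\tilde h(s)\neq0$ for which either $n(s)>\tilde n(s)$, or $n(s)=\tilde n(s)$ and $D(s)<0$. This is a locally finite union of intervals, and we take $U$ to be the interior of its closure.

 Wherever $n\neq\tilde n$, the function $\xi-\tilde\xi$ has the sign of $n-\tilde n$. Moreover, for almost every $s$ the boundary values $\Lambda(s+\I0)$ and $\tilde\Lambda(s+\I0)$ are nonzero points of the closed upper half-plane. Their arguments are $\pi\vartheta(s)$ and $\pi\tilde\vartheta(s)$, and they differ by the real number $D(s)$. Hence $\vartheta(s)\geq\tilde\vartheta(s)$ if $D(s)<0$, and $\vartheta(s)\leq\tilde\vartheta(s)$ otherwise. This shows that $U$ is a positivity set of $\nu$.

 Next we prove that each left endpoint $t=\alpha_j$ satisfies
 \begin{align}\label{eqnMod}
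  \limsup_{y\downarrow0}\,\bigl|\Lambda(t+\I y)/\tilde\Lambda(t+\I y)\bigr|\leq1.
 \end{align}
 Since $G$ is positive up to $s_0$ and the first pair is exact, all zeros of $h$ lie to the right of $s_0$. So if $t=s_0$, then $D(t)\leq0$ and thus $0<\Lambda(t)\leq\tilde\Lambda(t)$. Now let $t>s_0$. Then $n\leq\tilde n$ immediately to the left of $t$, and $n\geq\tilde n$ immediately to the right. Consequently, the order of $\tilde h$ at $t$ does not exceed that of $h$, which is zero or one. Denote by $\tau\geq0$ the point mass of $-1/G$ at $t$, so that $(z-t)/G(z)\rightarrow\tau$ as $z\rightarrow t$ vertically.

 Suppose that $h(t)=0$ and $\tilde h(t)\neq0$. Then $\tau>0$ and we have the vertical limits
 \begin{align*}
  (z-t)\Lambda(z)\rightarrow\frac{1}{\tau\dot h(t)^2}>0,\qquad (z-t)\tilde\Lambda(z)\rightarrow-\rho(\{t\})\leq0.
 \end{align*}
 So $D$ has a simple pole with positive residue, and it is negative to the left of $t$ and positive to the right. By the definition of $V$, this forces $n<\tilde n$ on the left and $n>\tilde n$ on the right. That is impossible, because $n-\tilde n$ jumps by one.

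 Therefore $h$ and $\tilde h$ have the same order at $t$, and $n=\tilde n$ on both sides. By \eqref{eqnD}, the function $Dh^2$ is analytic at $t$. It is nonnegative on the left and negative on the right, so that $Dh^2=(z-t)B$ with $B$ analytic and $B(t)\leq0$. It follows that
 \begin{align*}
  \frac{\tilde\Lambda(z)}{\Lambda(z)}=1-B(z)\frac{z-t}{G(z)}\rightarrow1-B(t)\tau\geq1,
 \end{align*}
 which proves \eqref{eqnMod}.

 Since $\nu$ is locally bounded, its Cauchy integral at $t+\I y$ is $O(|\log y|)$. Thus \eqref{eqnQuot} and \eqref{eqnMod} give
 \begin{align*}
  \limsup_{y\downarrow0}\int_0^\infty\frac{(s-t)\nu(s)}{(s-t)^2+y^2}\,ds\leq\frac{v(t)}{E(t)}.
 \end{align*}
 The numerator is nonnegative near $t$. So the claim follows by monotone convergence there and dominated convergence elsewhere.
\end{proof}

The second step is a statement about real functions only.

\begin{lemma}\label{lemSign}
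 Let $\nu$ be a real function on $\R^+$ with $\int_0^\infty|\nu(s)|s^{-1}ds<\infty$ and with a positivity set $U$, and let $\eta\geq0$. Suppose that all integrals $\int_0^\infty\nu(s)(s-\alpha_j)^{-1}ds$ converge absolutely and do not exceed $\eta$. Then
 \begin{align*}
  \int_0^\infty\frac{\nu(s)}{s}\,ds\leq\eta,
 \end{align*}
 and the inequality is strict unless $\nu$ vanishes almost everywhere.
\end{lemma}

\begin{proof}
 The zeros and poles of
 \begin{align*}
  R_N(s)=\prod_{j=1}^N\frac{1-s/\beta_j}{1-s/\alpha_j}
 \end{align*}
 interlace. So this is a Herglotz--Nevanlinna function with $R_N(0)=1$ and $R_N(\infty)\geq0$, and therefore
 \begin{align*}
  \frac{1-R_N(s)}{s}=\sum_{j=1}^N\frac{\tau_j}{s-\alpha_j},\qquad \tau_j>0,\qquad \sum_{j=1}^N\tau_j=1-R_N(\infty)\leq1.
 \end{align*}
 We multiply this identity by $\nu$ and integrate. As $R_N\nu\leq0$ on $(0,\alpha_{N+1})$ and $0\leq R_N\leq1$ on $(\alpha_{N+1},\infty)$, we obtain
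 \begin{align*}
  \int_0^\infty\frac{\nu(s)}{s}\,ds+\int_0^{\alpha_{N+1}}\frac{|R_N(s)\nu(s)|}{s}\,ds\leq\eta+\int_{\alpha_{N+1}}^\infty\frac{|\nu(s)|}{s}\,ds.
 \end{align*}
 If $U$ consists of exactly $N\geq0$ intervals, then this holds with $\alpha_{N+1}=\infty$ and we are done. Otherwise, the series $\sum_j(1/\alpha_j-1/\beta_j)$ converges, so $R_N$ tends to a meromorphic function which vanishes only at the points $\beta_j$. The claim now follows from Fatou's lemma.
\end{proof}

For two exact pairs, the roles may be interchanged.

\begin{proposition}\label{propRigid}
 Suppose that two exact pairs for the same measure satisfy $\|\xi-\tilde\xi\|_E<\infty$ and $\Lambda/\tilde\Lambda=\exp(\Ca_E(\xi-\tilde\xi))$ for some gauge $E$. Then $\xi=\tilde\xi$ almost everywhere, and hence $\Lambda=\tilde\Lambda$.
\end{proposition}

\begin{proof}
 If $\nu=(\xi-\tilde\xi)/E$ did not vanish, then the two lemmas with $v=0$ and $\eta=0$ would give $\int_0^\infty\nu(s)s^{-1}ds<0$. The same would be true for $-\nu$.
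\end{proof}

\section{Convergence of the spectral quantities}\label{secConv}

Our construction of strings requires a condition under which the normalization survives a passage to the limit. We fix a gauge $E$ and consider a sequence $\omega_k\in\M_E$, whose normalized spectral quantities carry the subscript $k$. Measures on $(a,b)$ and on $\R^+$ are said to converge if they do so vaguely, that is, against continuous functions with compact support.

\begin{proposition}\label{propConv}
 Suppose that all spectra $\sigma(S_k)$ lie in $[\lambda_0,\infty)$ for some $\lambda_0>0$ and that
 \begin{align}\label{eqnTight}
  \sup_{k}\|\xi_k\|_E<\infty,\qquad \lim_{r\rightarrow\infty}\limsup_{k\rightarrow\infty}\int_r^\infty\frac{\xi_k(s)}{sE(s)}\,ds=0.
 \end{align}
 If $\rho_k$ converges to a Borel measure $\rho$, then a subsequence of $\omega_k$ converges to some $\omega\in\M_E$ with normalized spectral measure $\rho$. Along this subsequence, $\xi_k\rightarrow\xi$ weakly on bounded intervals.
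\end{proposition}

\begin{proof}
 We pass to subsequences without further mention. By \eqref{eqnGrep} one has $\dot G_k(0,c)\leq G_0(c,c)/\lambda_0$. Thus \eqref{eqnGdot} shows that the measures $\omega_k$ are locally uniformly bounded, and so they converge to a Borel measure $\omega$ on $(a,b)$. Since the functions $n_k$ are monotone, \eqref{eqnTight} implies that the $\xi_k$ are uniformly bounded on bounded intervals. Hence they converge weakly there to a function $\xi_\infty$ with $\|\xi_\infty\|_E<\infty$, and the second condition in \eqref{eqnTight} gives
 \begin{align}\label{eqnLamConv}
  \Ca_E\xi_k(z)\rightarrow\Ca_E\xi_\infty(z),\quad z\in\C\backslash[\lambda_0,\infty).
 \end{align}

 On any bounded set, $\Ca_E\xi_k$ and $\Ca\vartheta_k$ are $O(1+|\log|\im\,z||)$, uniformly in $k$. The functions $m_{a,k}(\,\cdot\,,c)$ and $m_{b,k}(\,\cdot\,,c)$ are uniformly $O(1/|\im\,z|)$ there. Indeed, their values at zero do not depend on $k$, while their derivatives at zero are nonnegative with bounded sum $\dot G_k(0,c)/G_0(c,c)^2$. Because of $\phi_k^2=G_k/\Lambda_k$ and $\psi_k^2=G_k\Lambda_k$, every bounded set admits constants $C$ and $m\in\N$ such that
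 \begin{align}\label{eqnPowerBound}
  |\phi_k(z,c)|+|\phi_k'(z,c)|+|\psi_k(z,c)|+|\psi_k'(z,c)|\leq C\,|\im\,z|^{-m}.
 \end{align}
 An estimate of this kind implies local boundedness wherever the functions are analytic. To see this, multiply by $(z-s_1)^m(z-s_2)^m$ and use the maximum principle in the disc with real diameter $[s_1,s_2]$.

 By Gronwall's inequality, the bounds at $c$ carry over to compact subsets of $(a,b)$. So $\phi_k\rightarrow\phi$ locally uniformly on $\C\times(a,b)$, and $\psi_k\rightarrow\psi$ locally uniformly for $z\notin[\lambda_0,\infty)$. The limits solve \eqref{eqnString}, and their Wronskian is one since the derivatives converge weakly. For $z<0$, convexity gives
 \begin{align*}
  0\leq\phi_k(z,x)\leq\frac{x-a}{c-a}\,\phi_k(z,c),\quad x\in(a,c).
 \end{align*}
 Thus $\phi(z,\cdot\,)$ vanishes at $a$, and similarly $\psi(z,\cdot\,)$ vanishes at $b$. So these are Weyl solutions for $\omega$. By analytic continuation, $m_a$ is meromorphic and $G(\,\cdot\,,x)$ is analytic off $[\lambda_0,\infty)$ for all $x$, which means that $\omega\in\M$.

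 So far, convergence of $\rho_k$ has not been used. It implies that these measures are locally uniformly bounded. Hence the solutions $\theta_k$ in \eqref{eqnTheta} obey an estimate like \eqref{eqnPowerBound}, and their initial data at $c$ are locally bounded in $|z|<r$. If $\phi(z,\cdot\,)$ vanished identically for some $z$, then $\phi_k(z,c)$ and, by the differential equation, $\phi_k'(z,c)$ would tend to zero. This contradicts $\theta_k\phi_k'-\theta_k'\phi_k=1$ for $r>|z|$. Therefore $\phi$ is an entire Weyl solution for $\omega$.

 Now \eqref{eqnLamConv} shows that $\xi=\xi_\infty$, that $\omega\in\M_E$ and that $\phi$ is normalized. Finally, $G_k(\,\cdot\,,x)$ converges to $G(\,\cdot\,,x)$ and its measure converges to $\phi(\,\cdot\,,x)^2\rho$. So \eqref{eqnGrep} identifies $\rho$ as the spectral measure.
\end{proof}

\section{The inverse spectral problem}\label{secISP}

We keep the gauge $E$ fixed and start with uniqueness.

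\begin{theorem}\label{thmUniq}
 Two measures in $\M_E$ with the same normalized spectral measure coincide.
\end{theorem}

\begin{proof}
 We mark the quantities of the second string with a tilde. By \eqref{eqnNorm}, Proposition~\ref{propRigid} applies at the point $c$ and gives $\xi=\tilde\xi$ and $\Lambda(\,\cdot\,,c)=\tilde\Lambda(\,\cdot\,,c)$. For any other point $x$, Lemma~\ref{lemMove} now shows that
 \begin{align*}
  \Lambda(\,\cdot\,,x)/\tilde\Lambda(\,\cdot\,,x)=\exp\bigl(\Ca(\xi(\,\cdot\,,x)-\tilde\xi(\,\cdot\,,x))\bigr).
 \end{align*}
 So Proposition~\ref{propRigid} applies again, this time with the gauge $z$, and $\Lambda=\tilde\Lambda$ at every point. Since $\Lambda'=-1/\phi^2$, the positive functions $\phi(-1,\cdot\,)$ and $\tilde\phi(-1,\cdot\,)$ are equal, and \eqref{eqnString} yields $\omega=\tilde\omega$.
\end{proof}

For existence, we first treat measures with finite support.

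\begin{lemma}\label{lemFinite}
 Every measure on $\R^+$ with finite support is the normalized spectral measure of some $\omega\in\M_E$.
\end{lemma}

\begin{proof}
 For the gauge $z$, this is the classical theorem on Stieltjes strings; see \cite[Theorem~4.1]{eck}. Given a finite set $\sigma\subset\R^+$ and $\kappa\in\R^\sigma$, let $\omega_\kappa$ be the string whose spectral measure in that gauge has the masses $\E^{\kappa_\lambda}$ at $\lambda\in\sigma$. The zeros of $\phi(\,\cdot\,,c)$ are zeros of $G(\,\cdot\,,c)$, whose poles lie in $\sigma$. Hence $\xi_\kappa\leq2|\sigma|+1$, and $\xi_\kappa$ vanishes to the left of $\sigma$. Proposition~\ref{propConv} and Theorem~\ref{thmUniq}, both for the gauge $z$, show that $\xi_\kappa$ depends weakly continuously on $\kappa$.

 Passing to the gauge $E$ multiplies $\phi^2$ by $\exp(\Ca\xi_\kappa-\Ca_E\xi_\kappa)$. So the masses become $\exp(\kappa_\lambda-u_\lambda(\kappa))$, where
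 \begin{align*}
  u_\lambda(\kappa)=\int_0^\infty\biggl(\frac{\lambda}{s}-\frac{E(\lambda)}{E(s)}\biggr)\frac{\xi_\kappa(s)}{s-\lambda}\,ds.
 \end{align*}
 The kernel is continuous and $O(s^{-2})$ at infinity, so $u$ is a bounded continuous map of $\R^\sigma$ into itself. By Brouwer's fixed point theorem, $\kappa\mapsto\kappa-u(\kappa)$ is onto.
\end{proof}

In order to verify \eqref{eqnTight}, we will compare with functions that have many zeros and yet are not large on $\R^+$. For $E(z)=z$, the functions in the next lemma are simply $\sin(\pi K\sqrt z)/(\pi K\sqrt z)$.

\begin{lemma}\label{lemMult}
 For $K\geq1$, let $h_K$ be the canonical product with the counting function $\lfloor KE(s)/\sqrt s\rfloor$. Given $\lambda_0>0$, there is a constant $C$, independent of $K$, such that
 \begin{align*}
  \log|h_K(t)|\leq C\,\frac{E(t)}{t}\log(2+Kt),\quad t\geq\lambda_0.
 \end{align*}
\end{lemma}

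\begin{proof}
 The function $N(s)=KE(s)/\sqrt s$ is increasing with $N(0+)=0$. Put $\delta=(N-\lfloor N\rfloor)/E$, so that $0\leq\delta\leq1/E$. The principal value of $\int_0^\infty s^{-1/2}(s-t)^{-1}ds$ is zero for $t>0$. Thus, if $h_K(t)\neq0$ and $0<\ell\leq\lambda_0/2$, then
 \begin{align*}
  \frac{\log|h_K(t)|}{E(t)}=\mathrm{p.v.}\!\int_0^\infty\frac{\delta(s)}{s-t}\,ds\leq\int_0^\ell\frac{\delta(t+u)-\delta(t-u)}{u}\,du+\int_\ell^\infty\frac{du}{uE(t+u)}.
 \end{align*}
 The function $w(s)=s/E(s)$ and its derivative are bounded on $[\lambda_0/2,\infty)$. So $s\leq CE(s)$ and $E'\leq CE^2$ there, and hence $N'\leq CKE^2$. Since $E$ is increasing, we get
 \begin{align*}
  \delta(t+u)-\delta(t-u)\leq\frac{\min(1,N(t+u)-N(t-u))}{E(t+u)}\leq C\sqrt{Ku},\quad 0<u\leq\ell,
 \end{align*}
 where we used $\min(1,y)\leq\sqrt y$. Therefore the two integrals are bounded by constant multiples of $\sqrt{K\ell}$ and $t^{-1}\log(1+t/\ell)$, respectively. It remains to choose $\ell=\lambda_0^3/(2Kt^2)$.
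\end{proof}

Let $\SP_E$ be the class of all Borel measures $\rho$ on $\R^+$, supported away from zero, for which there is a canonical product $f$ for $E$ with
\begin{align}\label{eqnSE}
 \int_0^\infty f(\lambda)^2\,\E^{-\varepsilon E(\lambda)}\,d\rho(\lambda)<\infty\quad\text{for all }\varepsilon>0.
\end{align}

\begin{theorem}\label{thmMain}
 For every gauge $E$, the map which sends a string to its normalized spectral measure is a bijection from $\M_E$ onto $\SP_E$.
\end{theorem}

\begin{proof}
 If $\omega\in\M_E$, then \eqref{eqnGrep}, \eqref{eqnNormPhi} and $g_\vartheta\geq0$ show that $\int f_n(\lambda)^2\lambda^{-1}d\rho(\lambda)$ is finite, so that $\rho\in\SP_E$. Injectivity is Theorem~\ref{thmUniq}.

 Now let $\rho\in\SP_E$ be supported in $[\lambda_0,\infty)$, let $f$ be as in \eqref{eqnSE}, and denote the counting function of its zeros by $n_f$. We divide $[\lambda_0,k)$ into short intervals and move the mass of each to its left endpoint. If the intervals are short enough, this gives finitely supported measures $\rho_k\rightarrow\rho$ with
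 \begin{align}\label{eqnUnif}
  \sup_k\int_0^\infty f(\lambda)^2\,\E^{-\varepsilon E(\lambda)}\,d\rho_k(\lambda)<\infty\quad\text{for all }\varepsilon>0.
 \end{align}
 Let $\omega_k$ be the corresponding strings from Lemma~\ref{lemFinite}. By Proposition~\ref{propConv}, it suffices to prove \eqref{eqnTight} for a subsequence.

 We will compare the exact pair of $\omega_k$ at $c$ with pairs of the form
 \begin{align*}
  \tilde h=f_{\tilde n}\,\E^{-\tau E},\qquad \tilde G(z)=\Lambda_0+\int_0^\infty\frac{\tilde h(\lambda)^2}{\lambda-z}\,d\rho_k(\lambda),
 \end{align*}
 where $\tau>0$ and $\Lambda_0$ is the common value of all $\Lambda_k(0,c)$. By \eqref{eqnExp} and \eqref{eqnNorm}, relation \eqref{eqnQuot} then holds with
 \begin{align}\label{eqnv}
  v=\log(\tilde G(0)/\Lambda_0)+g_{\tilde\vartheta}+2\tau E.
 \end{align}
 First take $f_{\tilde n}=f$ and $\tau=1$. The point $s_0$ in Lemma~\ref{lemCross} can be chosen independently of $k$. By \eqref{eqnUnif} and Lemma~\ref{lemGauge}, $v/E$ is bounded on $[s_0,\infty)$ by a constant $C$ that does not depend on $k$ either. Lemmas~\ref{lemCross} and~\ref{lemSign} give $\|\xi_k\|_E\leq\|2n_f+\tilde\vartheta\|_E+C$, which is the first part of \eqref{eqnTight}. After passing to a subsequence, we may assume that $\xi_k$ converges weakly on bounded intervals to some $\xi_\infty$ with $\|\xi_\infty\|_E<\infty$.

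 For the second part, fix $\eta\in(0,1)$. Given a large number $r$, put $K=\eta\sqrt r$ and take $f_{\tilde n}=fh_K$ and $\tau=2\eta$. We apply Lemma~\ref{lemMult} separately for $t\geq\sqrt r$ and $t\leq\sqrt r$, using in the second range that $E(t)/t$ is non-decreasing. For all large $r$, this gives
 \begin{align*}
  \log|h_K(t)|\leq\eta E(t)+\eta E(r/2),\quad t\geq\lambda_0.
 \end{align*}
 Together with \eqref{eqnUnif}, it follows that $\log(\tilde G(0)/\Lambda_0)\leq3\eta E(r/2)$ for large $r$ and all $k$. Hence \eqref{eqnv} and Lemma~\ref{lemGauge} show that $v\leq8\eta E$ on $[r/2,\infty)$ for large $r$. So Lemma~\ref{lemCross} provides a positivity set $U$ of $\nu=(\xi_k-\tilde\xi)/E$ with
 \begin{align}\label{eqnFar}
  \int_0^\infty\frac{\nu(s)}{s-\alpha_j}\,ds\leq8\eta\quad\text{whenever }\alpha_j\geq r/2.
 \end{align}

 We now look for a suitable point at which to cut off $\nu$. With $\delta$ as in the proof of Lemma~\ref{lemMult}, one has
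 \begin{align*}
  \nu(s)=-\frac{2K}{\sqrt s}+\frac{\xi_k(s)-2n_f(s)-\tilde\vartheta(s)}{E(s)}+2\delta(s).
 \end{align*}
 Here $\delta(s)\leq\min(K/\sqrt s,1/E(s))$, so $\int_0^r\delta(s)\,ds=o(r)$. Moreover, any function $\zeta$ with $\|\zeta\|_E<\infty$ satisfies $\int_0^r|\zeta(s)|/E(s)\,ds=o(r)$ by dominated convergence. We apply this to $\xi_\infty$, to $n_f$ and to the indicator function of $[\lambda_0,\infty)$. If $r$ is large and then $k$ is large, the primitive $P(s)=\int_0^s\nu(t)\,dt$ thus obeys
 \begin{align*}
  \bigl|P(s)+4\eta\sqrt{rs}\bigr|\leq\eta r/2,\quad 0\leq s\leq r.
 \end{align*}
 Consequently, the smallest point $r_\ast$ at which $P$ attains its minimum over $[0,r]$ lies in $(r/2,r]$. It does not belong to the open set $U$, on whose components $P$ is non-decreasing. For $\alpha>r_\ast$, an integration by parts gives
 \begin{align*}
  \int_0^{r_\ast}\frac{\nu(s)}{s-\alpha}\,ds=-\frac{P(r_\ast)}{\alpha}+\int_0^{r_\ast}\frac{P(s)-P(r_\ast)}{(s-\alpha)^2}\,ds\geq0.
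 \end{align*}
 If $r_\ast$ is itself one of the points $\alpha_j$, then the inequality extends to $\alpha=r_\ast$ by dominated convergence. Hence \eqref{eqnFar} remains true for all $\alpha_j\geq r_\ast$ when $\nu$ is replaced by zero on $(0,r_\ast)$. The truncated function has the positivity set $U\cap(r_\ast,\infty)$, and Lemma~\ref{lemSign} yields $\int_{r_\ast}^\infty\nu(s)s^{-1}ds\leq8\eta$. We conclude that
 \begin{align*}
  \limsup_{k\rightarrow\infty}\int_r^\infty\frac{\xi_k(s)}{sE(s)}\,ds\leq8\eta+\int_{r/2}^\infty\biggl(\frac{2K}{s^{3/2}}+\frac{2n_f(s)+1}{sE(s)}\biggr)ds\leq14\eta
 \end{align*}
 for all large $r$. Since $\eta$ was arbitrary, this proves \eqref{eqnTight}.
\end{proof}

The choice $f=1$ shows that $\SP_E$ contains all measures supported away from zero with $\log^+\rho((0,s])=o(E(s))$. Thus every Borel measure supported away from zero is a normalized spectral measure for a suitable gauge. The theorem also tells us precisely how much uniqueness is lost if one only restricts the genus of the solution.

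\begin{corollary}\label{corFamily}
 Let $E(z)=z^p$ and suppose that $\rho\in\SP_E$ has infinite support. Consider all $\omega\in\M$ which have the spectral measure $\rho$ with respect to some entire Weyl solution whose value at $c$ is of genus less than $p$. These strings are in one-to-one correspondence with the real polynomials $g$ of degree less than $p$ with $g(0)=0$.
\end{corollary}

\begin{proof}
 Such a string belongs to $\M_E$. By \eqref{eqnNormPhi}, the solution in question is $\E^g$ times the normalized one for a polynomial $g$ as in the claim. So the strings under consideration are exactly those whose normalized spectral measure has the form $\E^{2g}\rho$. These measures are distinct and all belong to $\SP_E$.
\end{proof}

\section{Purely discrete spectra}\label{secDisc}

Let $\sigma$ be any subset of $\R^+$ without finite accumulation points, and let $n_\sigma$ be its counting function. We choose a gauge with $\|n_\sigma\|_E<\infty$; for $E(z)=z^p$ this means that $\sum_{\lambda\in\sigma}\lambda^{-p}$ is finite. Denote by $\Iso(\sigma)$ the set of all positive Borel measures on $(a,b)$ with $\sigma(S)=\sigma$, equipped with the vague topology. For such a string, $G$ and hence $m_a$ are meromorphic. The zeros and poles of $G(\,\cdot\,,c)$ interlace, beginning with a pole, so that $\xi\leq2n_\sigma+1$. In particular, $\Iso(\sigma)$ is contained in $\M_E$, and every sequence in $\Iso(\sigma)$ satisfies \eqref{eqnTight}.

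\begin{theorem}\label{thmIso}
 The normalized norming constants $\gamma_\lambda^2$, $\lambda\in\sigma$, define a homeomorphism from $\Iso(\sigma)$ onto $(\R^+)^\sigma$ with the product topology.
\end{theorem}

\begin{proof}
 Every measure with support $\sigma$ satisfies \eqref{eqnSE} with $f=f_{n_\sigma}$, so the map is bijective by Theorem~\ref{thmMain}. Its inverse is continuous by Proposition~\ref{propConv} and Theorem~\ref{thmUniq}.

 Conversely, suppose that $\omega_k\rightarrow\omega$ in $\Iso(\sigma)$. As in the proof of Proposition~\ref{propConv}, every subsequence has a further subsequence along which $\phi_k\rightarrow\phi$ and $\psi_k\rightarrow\psi$, where $\phi\psi$ is the function $G$ of $\omega$. The functions $\psi_k$ are meromorphic with at most simple poles in $\sigma$, and by \eqref{eqnPowerBound} the same is true for $\psi$. Each $\lambda\in\sigma$ is a pole of $G(\,\cdot\,,x)$ for some $x$, and hence $\phi(\lambda,x)\neq0$ for this $x$. Since \eqref{eqnGrep} gives
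 \begin{align*}
  \phi_k(\lambda,x)^2\rho_k(\{\lambda\})\leq\lambda\,G_0(x,x),
 \end{align*}
 the masses $\rho_k(\{\lambda\})$ stay bounded. So we may assume that $\rho_k$ converges, and Proposition~\ref{propConv} identifies the limit as the normalized spectral measure of $\omega$.
\end{proof}

The solution of the three-spectra problem in \cite[Theorem~5.1]{eck} extends in the same generality. This could also be deduced by applying Krein's theorem to both parts of the string, but here it is a direct consequence of the above. Let $\sigma_a$ and $\sigma_b$ be discrete sets with counting functions $n_a$ and $n_b$. If $\sigma$, $\sigma_a$ and $\sigma_b$ are the spectra of $S$, $S_a$ and $S_b$, then $G(\,\cdot\,,c)$ is the product of entire Weyl solutions at the two endpoints divided by their Wronskian. These three functions have simple zeros at $\sigma_a$, $\sigma_b$ and $\sigma$, respectively, and so
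\begin{align}\label{eqnTriple}
 \sigma\cap\sigma_a=\sigma\cap\sigma_b\quad\text{and}\quad \vartheta=n_\sigma-n_a-n_b\in\{0,1\}.
\end{align}

\begin{corollary}
 Suppose that $\sigma\cap\sigma_a=\sigma\cap\sigma_b$ and that $n_\sigma-n_a-n_b$ takes only the values zero and one. For every choice of positive numbers $\gamma_\lambda^2$, $\lambda\in\sigma\cap\sigma_a$, there is exactly one string with the three spectra $\sigma$, $\sigma_a$, $\sigma_b$ and these normalized norming constants.
\end{corollary}

\begin{proof}
 Define $\vartheta$ by \eqref{eqnTriple}, the function $G$ by \eqref{eqnExp} with $G(0)=G_0(c,c)$, and $h$ by the right-hand side of \eqref{eqnNormPhi} with $n=n_a$. Then $G$ is meromorphic, its poles are the points of $\sigma\backslash\sigma_a$, and it vanishes on $\sigma_a$. A string in $\Iso(\sigma)$ has the prescribed three spectra if and only if its normalized pair at $c$ is $(h,G)$. By Proposition~\ref{propRigid}, this happens if and only if $(h,G)$ is a pair for its normalized spectral measure $\rho$, since this pair is then automatically exact. This condition fixes a positive value of $\rho(\{\lambda\})$ for each $\lambda\in\sigma\backslash\sigma_a$ and leaves the other masses free. Now apply Theorem~\ref{thmIso}.
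\end{proof}

We close with Schr\"odinger operators $H=-d^2/dt^2+q$ in $L^2(\R)$, where $q$ is real and locally integrable. Suppose that $H$ is bounded from below, and shift the spectral parameter so that $H$ is strictly positive. Assume also that the spectrum on the negative half-line is discrete. Then the functions $\phi$, $\psi$ and $\xi$ are defined as before, with $t=0$ in the role of $c$. If $\|\xi\|_E<\infty$, then we normalize $\phi$ by
\begin{align*}
 \psi(z,0)/\phi(z,0)=\exp(\Ca_E\xi(z)),\qquad \phi(0,0)>0.
\end{align*}
When $H$ has purely discrete spectrum $\sigma$, any gauge with $\|n_\sigma\|_E<\infty$ will do.

\begin{corollary}\label{corSchr}
 Two such operators with the same normalized spectral measure have the same potential. In particular, a semibounded Schr\"odinger operator on the line with purely discrete spectrum is determined by its eigenvalues and normalized norming constants.
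\end{corollary}

\begin{proof}
 The solutions $\phi(0,\cdot\,)$ and $\psi(0,\cdot\,)$ are positive, and they are principal at $-\infty$ and $+\infty$, respectively. Let $y_0$ be their sum. Then $x=\phi(0,t)/y_0(t)$ maps $\R$ onto $(0,1)$, sends zero to $1/2$ and has the derivative $y_0^{-2}$. The substitution $u=y/y_0$ turns $-y''+qy=zy$ into \eqref{eqnString} with $d\omega=y_0^4\,dx$. It is unitary and preserves Wronskians, Weyl solutions and the quotient $\psi/\phi$. So $\omega$ belongs to $\M_E$ for $(a,b)=(0,1)$ and $c=1/2$, and it has the same normalized spectral measure as $H$. By Theorem~\ref{thmUniq}, this measure determines $y_0$ as a function of $x$. It thus determines $t=\int_{1/2}^xy_0^2\,dx$ and finally $q=y_0^{-1}\,d^2y_0/dt^2$.
\end{proof}

For example, if $q(t)\geq C_1|t|^\alpha-C_2$ with positive $C_1$ and $\alpha$, then one may take $E(z)=z^p$ for any integer $p>1/2+1/\alpha$. Unlike for strings, we only claim uniqueness here: all norming constants are realized by a string, but this string need not come from a Schr\"odinger operator.

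\begin{thebibliography}{XX}

\bibitem{ardo}
N.\ Aronszajn and W.\ F.\ Donoghue, {\em On exponential representations of analytic functions in the upper half-plane with positive imaginary part}, J.\ Analyse Math.\ {\bf 5} (1956/57), 321--388.

\bibitem{dB}
L.\ de Branges, {\em Hilbert spaces of entire functions}, Prentice-Hall, Englewood Cliffs, NJ, 1968.

\bibitem{carleman}
T.\ Carleman, {\em Sur un th\'eor\`eme de Weierstrass}, Ark.\ Mat.\ Astr.\ Fys.\ {\bf 20B} (1927), no.~4, 1--5.

\bibitem{ckk}
D.\ Chelkak, P.\ Kargaev and E.\ Korotyaev, {\em Inverse problem for harmonic oscillator perturbed by potential, characterization}, Comm.\ Math.\ Phys.\ {\bf 249} (2004), 133--196.

\bibitem{eck}
J.\ Eckhardt, {\em Two inverse spectral problems for a class of singular Krein strings}, Int.\ Math.\ Res.\ Not.\ IMRN {\bf 2014}, no.~13, 3692--3713.

\bibitem{eckdB}
J.\ Eckhardt, {\em Inverse uniqueness results for Schr\"odinger operators using de Branges theory}, Complex Anal.\ Oper.\ Theory {\bf 8} (2014), 37--50.

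\bibitem{coupling}
J.\ Eckhardt, {\em Unique solvability of a coupling problem for entire functions}, Constr.\ Approx.\ {\bf 49} (2019), 123--148.

\bibitem{measureSL}
J.\ Eckhardt and G.\ Teschl, {\em Sturm--Liouville operators with measure-valued coefficients}, J.\ Anal.\ Math.\ {\bf 120} (2013), 151--224.

\bibitem{etdisc}
J.\ Eckhardt and G.\ Teschl, {\em Uniqueness results for one-dimensional Schr\"odinger operators with purely discrete spectra}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 365} (2013), 3923--3942.

\bibitem{xi}
F.\ Gesztesy and B.\ Simon, {\em The xi function}, Acta Math.\ {\bf 176} (1996), 49--71.

\bibitem{kk58}
I.\ S.\ Kac and M.\ G.\ Krein, {\em Criteria for the discreteness of the spectrum of a singular string}, Izv.\ Vys\v{s}.\ U\v{c}ebn.\ Zaved.\ Matematika {\bf 1958}, no.~2, 136--153.

\bibitem{kackrein}
I.\ S.\ Kac and M.\ G.\ Krein, {\em On the spectral functions of the string}, Amer.\ Math.\ Soc.\ Transl.\ (2) {\bf 103} (1974), 19--102.

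\bibitem{kst}
A.\ Kostenko, A.\ Sakhnovich and G.\ Teschl, {\em Weyl--Titchmarsh theory for Schr\"odinger operators with strongly singular potentials}, Int.\ Math.\ Res.\ Not.\ IMRN {\bf 2012}, no.~8, 1699--1747.

\bibitem{ko75}
S.\ Kotani, {\em On a generalized Sturm--Liouville operator with a singular boundary}, J.\ Math.\ Kyoto Univ.\ {\bf 15} (1975), 423--454.

\bibitem{ko76}
S.\ Kotani, {\em A remark to the ordering theorem of L.\ de Branges}, J.\ Math.\ Kyoto Univ.\ {\bf 16} (1976), 665--674.

\bibitem{ko07}
S.\ Kotani, {\em Krein's strings with singular left boundary}, Rep.\ Math.\ Phys.\ {\bf 59} (2007), 305--316.

\bibitem{krnu}
M.\ G.\ Krein and A.\ A.\ Nudel'man, {\em The Markov moment problem and extremal problems}, Transl.\ Math.\ Monogr.\ {\bf 50}, Amer.\ Math.\ Soc., Providence, RI, 1977.

\bibitem{lawo}
M.\ Langer and H.\ Woracek, {\em Direct and inverse spectral theorems for a class of canonical systems with two singular endpoints}, in Function spaces, theory and applications, Fields Inst.\ Commun.\ {\bf 87}, Springer, Cham, 2023.

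\bibitem{mt}
H.\ P.\ McKean and E.\ Trubowitz, {\em The spectral class of the quantum-mechanical harmonic oscillator}, Comm.\ Math.\ Phys.\ {\bf 82} (1982), 471--495.

\end{thebibliography}

\end{document}
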